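\documentclass[journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{List-decoding of Subspace Codes with Optimal List Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subspace codes protect random linear network coding against injected and lost packets. Mahdavifar and Vardy constructed subspace codes with an efficient list-$L$ decoder, at rates $O(1/L^2)$. Later explicit constructions reach high rates, but with lists that are much longer than necessary.

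In this paper, we attain the optimal trade-off between rate, decoding radius and list size. For every finite field, dimension $n$, rate $R$ and list size $L$, and for all sufficiently long packets, we construct explicit codes with a deterministic polynomial-time list-$L$ decoder that corrects $t$ errors and $\rho$ erasures whenever
$$
\frac{t+L\rho}{n}\,<\,L(1-R).
$$
This is best possible, up to rounding $t$ to a multiple of $L$. The case $n=1$ gives explicit subspace-evasive sets with intersection size of optimal order. For packets of length only $O(n\log n)$, we approach the same bound with a randomized construction, and give explicit codes whose list size at gap $\eps$ from capacity is $O(1/\eps^2)$. We also obtain explicit, efficiently decodable rank-metric codes that approach the generalized Singleton bound for every fixed list size.
\end{abstract}

\begin{IEEEkeywords}
list-decoding, subspace codes, operator channel, subspace-evasive sets, rank-metric codes
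\end{IEEEkeywords}

%=======================================================================
\section{Introduction}

\IEEEPARstart{W}{hen} the nodes of a network forward random linear combinations of the packets they receive, the information that reaches the receiver is the span of the transmitted packets. Koetter and Kschischang \cite{KK} therefore took as codewords $n$-dimensional subspaces of $\Fq^N$, where $N$ is the packet length. The network may remove $\rho$ dimensions from a codeword (erasures) and add $t$ new ones (errors). At rate $R$, the codes of \cite{KK} can be decoded uniquely as long as $t+\rho$ is below roughly $n(1-R)$. We ask how much more an efficient decoder can correct if it may output $L$ candidates.

The first answer is due to Mahdavifar and Vardy \cite{MV}. Their list-$L$ decoder succeeds when $(t+L\rho)/n$ is below roughly $L-\frac12L(L+1)R^*$, where $R^*$ is a quantity called the packet rate. In terms of the usual rate $R$, this radius is at most
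\begin{equation}\label{eq:MV}
L-\tfrac12L^2(L+1)R .
\end{equation}
High rates were reached by Guruswami and Xing \cite{GX} and, explicitly, by Guruswami, Wang and Xing \cite{GWX}. Their codes correct $t+s\rho<sn(1-R-\eps)$, but the bound on the list size is far above $s$, and it grows without limit as $\eps\to0$. Probabilistic arguments show that lists of size $s$ are enough. To our knowledge, no explicit or efficiently decodable codes with this property were known. Section~\ref{sec:prior} reviews these results and the matching upper bound.

Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:long}, replaces \eqref{eq:MV} by the optimal radius
\begin{equation}\label{eq:opt}
L-LR .
\end{equation}
It holds over every finite field, for every $n$ and every rate. A single code attains the bound for all list sizes up to $L$ and for every division of the radius between errors and erasures. The code is the image of a polynomial map in a bounded number of variables over a large extension field. Its coefficients are explicit, yet behave like indeterminates. A few inputs still lead to long lists, but they lie on a hypersurface that the encoder can compute and avoid.

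Theorem~\ref{thm:main} treats $n$ and $L$ as fixed, and it needs a packet length that is exponential in a power of $n$. The rest of the paper deals with packets of length $O(n\log n)$, where $L$ is fixed and the running time is polynomial in $n$. In Section~\ref{sec:linear} we construct linear codes whose lists have the smallest possible affine dimension, by writing folded Reed-Solomon codewords along irregularly staggered diagonals. Viewed as rank-metric codes, they have optimal list size. In Section~\ref{sec:short} we pass to nonlinear subcodes. An explicit subcode corrects $\tau n$ errors and $\delta n$ erasures with list size $L$ whenever $\tau<L(\sqrt{1-\delta}-\sqrt R)^2$ and $R<1-\delta$. A random subcode approaches \eqref{eq:opt} for any prescribed $t$ and $\rho$, once an exponentially small fraction of its messages is discarded. We do not attain \eqref{eq:opt} with codes that are both explicit and short, and we return to this in the last section.

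%=======================================================================
\section{Prior Work}\label{sec:prior}

A subspace code $\cC$ of dimension $n$ and packet length $N$ is a set of $n$-dimensional subspaces of $\Fq^N$. Its rate is $R=\log_q|\cC|/(nN)$. The operator channel \cite{KK} turns a codeword $V$ into $U=V'\oplus E$, where $V'\subseteq V$. The numbers of erasures and errors are $n-\dim V'$ and $\dim E$. They are at least
$$
\rho(V,U)=n-\dim(U\cap V)\qquad\text{and}\qquad t(V,U)=\dim U-\dim(U\cap V),
$$
respectively, and both values can be attained together. We write
$$
d_\ell(V,U)=t(V,U)+\ell\,\rho(V,U).
$$
The code \emph{corrects $t$ errors and $\rho$ erasures with list size $L$} if, for every $U$, at most $L$ codewords satisfy $t(V,U)\le t$ and $\rho(V,U)\le\rho$.

The code of \cite{MV} has $q^k$ codewords and packet rate $R^*=k/(nm)$. Each packet carries $L$ polynomial values of at least $m$ symbols each. Hence $R^*\ge LR$, which gives \eqref{eq:MV}. Folded codes of low rate were studied in \cite{GNW,MV2}. It is shown in \cite{GNW} that random codes have list size $L$ when $t+(L+1)\rho<n(L-(L+1)R)$, and that linear codes have lists of size exponential in $t/n$. The high-rate codes of \cite{GX} are obtained by a Monte Carlo construction. The explicit codes of \cite{GWX} correct $t+s\rho<sn(1-R-\eps)$ with a list contained in a space of dimension $O(s^2/\eps^2)$.

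Such a list can be shortened by restricting the messages to a \emph{subspace-evasive set} \cite{GW,DL}, that is, a set with few points in every $r$-dimensional affine subspace. For constant $r$ and $\eps$, the best explicit sets of rate $1-\eps$ that we know of are due to Brakensiek et al.\ \cite{BCC}. They have $O(\min\{r^2,\,r\log(r/\eps)\}/\eps)$ points in each such subspace.

List-decoding is governed by the dimension that several codewords span together. Codes in which this dimension is large are the covering Grassmannian codes of Etzion and Zhang \cite{EZ}.

\begin{lemma}\label{lem:span}
Over any field, $n$-dimensional subspaces $V_0,\dots,V_\ell$ and an arbitrary subspace $U$ satisfy
$$
\dim(V_0+\dots+V_\ell)\le n+\max_i d_\ell(V_i,U).
$$
\end{lemma}
\begin{IEEEproof}
Suppose that $\rho=\rho(V_i,U)$ is largest for $i=0$. Adding any $V_i$ to $U$ raises the dimension by at most $\rho$. The sum therefore has dimension at most $\dim U+(\ell+1)\rho=n+t(V_0,U)+\ell\rho$.
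\end{IEEEproof}

Qian, Wang, Xie and Ge \cite{QWXG} proved by the probabilistic method that there are $\Omega(q^{(n-w/L)N})$ subspaces of dimension $n$, any $L+1$ of which span more than $n+w$ dimensions. By Lemma~\ref{lem:span}, codes with radius \eqref{eq:opt} exist. The converse is a pigeonhole argument of the kind used for covering Grassmannian codes and for the generalized Singleton bound \cite{ShT}.

\begin{theorem}\label{thm:upper}
If $\cC$ corrects $t$ errors and $\rho\le n$ erasures with list size $L$, then $|\cC|\le Lq^{jN}$, where $j=\max\{0,\,n-\rho-\lfloor t/L\rfloor\}$. In particular, if $|\cC|>L$, then
$$
L\lfloor t/L\rfloor+L\rho\le Ln(1-R)+\frac{L\log_qL}{N}.
$$
\end{theorem}
\begin{IEEEproof}
There are at most $q^{jN}$ subspaces of dimension $j$. If $|\cC|>Lq^{jN}$, one of them, say $S$, lies in $L+1$ codewords $V_i$. Choose $S\subseteq S_i\subseteq V_i$ with $\dim S_i=n-\rho$, and let $U=\sum_iS_i$. Then $\dim U\le n-\rho+L(n-\rho-j)\le n-\rho+t$. Thus all $L+1$ codewords are within $t$ errors and $\rho$ erasures of $U$, a contradiction.
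\end{IEEEproof}

All our codewords are graphs of linear maps. Let $\Fq\subseteq\K\subseteq\E$ be fields, with $\K$ finite, and let $f$ be an $n\times b$ matrix over $\K$. We identify $f$ with the map $x\mapsto xf$. Let $V_q(f)\subseteq\Fq^n\oplus\K^b$ and $V(f)\subseteq\E^{n+b}$ be the row spaces of $[\,I\mid f\,]$ over $\Fq$ and over $\E$, respectively. Row reduction shows that, over $\E$,
\begin{equation}\label{eq:graph}
\dim\sum_{i=0}^{\ell}V(f_i)=n+\dim\sum_{i=1}^{\ell}\im(f_i-f_0).
\end{equation}
The next lemma allows us to transmit $V_q(f)$ and to decode over $\E$.

\begin{lemma}\label{lem:extend}
Let $U$ be an $\Fq$-subspace of $\Fq^n\oplus\K^b$, and let $\overline U$ be its $\E$-span in $\E^{n+b}$. Then $\rho(V(f),\overline U)\le\rho(V_q(f),U)$ and $t(V(f),\overline U)\le t(V_q(f),U)$.
\end{lemma}
\begin{IEEEproof}
A basis of $U\cap V_q(f)$ projects to independent vectors of $\Fq^n$, so it remains independent over $\E$. It lies in $\overline U\cap V(f)$, and together with $t(V_q(f),U)$ further vectors it spans $\overline U$.
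\end{IEEEproof}

%=======================================================================
\section{Optimal List-decoding with Long Packets}\label{sec:long}

A polynomial of degree $L$ with unconstrained coefficients takes independent values at any $L+1$ points. This is the basis of the random algebraic method \cite{Bukh,SuT}. We turn it into an explicit code in two steps. First we show that everything that can go wrong satisfies one polynomial equation, whose degree does not depend on the field. Then we choose coefficients that satisfy no equation of so low a degree. The second step is Kronecker's substitution, which was used for Reed-Solomon codes in a similar way in \cite{ShT}.

\subsection{Generic polynomial maps}

In this section, $\E$ is the algebraic closure of $\Fq$. Fix positive integers $n$, $L$, $b\ge Ln$ and $k<nb$. We call a quantity \emph{bounded} if it has an upper bound that depends only on these four integers. For $1\le\ell\le L$, let $w_\ell$ be the largest integer $w\in[0,\ell n]$ such that
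\begin{equation}\label{eq:w}
(\ell n-w)(b-w)>\ell k .
\end{equation}
It exists because $w=0$ qualifies.

Let $\Phi_c(u)$ be the $n\times b$ matrix whose entries are general polynomials of total degree at most $L$ in $u\in\E^k$. Here $c\in\E^J$ lists all their coefficients, so that $J=nb\binom{k+L}{L}$. We call a pair $(c,u_0)$ \emph{degenerate} if, for some $1\le\ell\le L$, there are $u_1,\dots,u_\ell\in\E^k$ such that $u_0,\dots,u_\ell$ are distinct and the $\ell n\times b$ matrix
$$
\Delta=\begin{bmatrix}\Phi_c(u_1)-\Phi_c(u_0)\\ \vdots\\ \Phi_c(u_\ell)-\Phi_c(u_0)\end{bmatrix}
$$
has rank at most $w_\ell$. Put
$$
H=J+k,\qquad E=(L^2+1)H,\qquad D_0=E^H,\qquad D=LJ^L2^{Ln}D_0 .
$$

\begin{lemma}\label{lem:P}
There is a nonzero polynomial $P\in\Fq[c,u]$, of degree less than $D$ in each variable, that vanishes at every degenerate pair. It can be computed with a bounded number of operations in $\Fq$.
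\end{lemma}
\begin{IEEEproof}
Consider a degenerate pair, with $\ell$, $u_1,\dots,u_\ell$ and $\Delta$ as above, and write $w=w_\ell$. Let $B$ be the matrix with entries $\mu(u_i)-\mu(u_0)$. Its rows are indexed by $1\le i\le\ell$ and its columns by the monomials $\mu$ of degree at most $L$. For each $i\ge1$, some product of $\ell$ affine forms equals $1$ at $u_i$ and vanishes at the other $\ell$ points. Hence $B$ has rank $\ell$. Choose a set $S$ of $\ell$ columns of $B$ with nonzero determinant, and a set $I$ of $w$ rows of $\Delta$ that span its row space. We call $(\ell,S,I)$ a \emph{chart} for the pair. There are at most $LJ^L2^{Ln}$ charts.

Fix a chart, and let $z$ consist of the following field elements:
\begin{itemize}
\item the coordinates of $u_0,\dots,u_\ell$;
\item the coefficients in $c$ of the monomials outside $S$;
\item the entries of the rows of $\Delta$ in $I$;
\item coefficients that express the other rows of $\Delta$ in terms of the rows in $I$.
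\end{itemize}
By \eqref{eq:w}, the length of $z$ is
$$
(\ell+1)k+(J-\ell nb)+wb+w(\ell n-w)=H+\ell k-(\ell n-w)(b-w)\le H-1 .
$$
The entries of $\Delta$ are polynomials of degree at most $2$ in $z$. If $c'$ is the coefficient vector of one entry of $\Phi_c$, then $Bc'$ consists of the $\ell$ corresponding entries of $\Delta$. Cramer's rule therefore gives the coefficients of the monomials in $S$. It follows that
$$
(c,u_0)=\bigl(g_1(z)/g_0(z),\dots,g_H(z)/g_0(z)\bigr),\qquad g_0(z)\ne0 .
$$
Here $g_0$ is the chosen minor of $B$, and $g_0,\dots,g_H$ are polynomials over $\Fq$ of degree at most $L^2+1$ that depend only on the chart.

Now consider the linear map
$$
F\;\longmapsto\;g_0^{H(D_0-1)}\,F(g_1/g_0,\dots,g_H/g_0)
$$
on polynomials over $\Fq$ of degree less than $D_0$ in each of $H$ variables. Its values are polynomials of degree less than $ED_0$ in at most $H-1$ variables. Since $(ED_0)^{H-1}<D_0^H$, the map has a nonzero kernel, and Gaussian elimination finds a nonzero $F$ in it. This $F$ vanishes at all degenerate pairs with the given chart. Let $P$ be the product of these polynomials over all charts for which $g_0$ is not the zero polynomial.
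\end{IEEEproof}

Let $m\ge D^J$, let $\K=\F_{q^m}=\Fq(\gamma)$, and set
$$
c^*=\bigl(\gamma,\gamma^D,\gamma^{D^2},\dots,\gamma^{D^{J-1}}\bigr),\qquad \Phi=\Phi_{c^*},\qquad P^*(u)=P(c^*,u).
$$

\begin{lemma}\label{lem:kron}
The polynomial $P^*\in\K[u]$ is nonzero.
\end{lemma}
\begin{IEEEproof}
View $P$ as a polynomial in $u$, and let $F\in\Fq[c]$ be one of its nonzero coefficients. The substitution $c=(X,X^D,\dots,X^{D^{J-1}})$ sends distinct monomials of $F$ to distinct powers of $X$. The result is a nonzero polynomial over $\Fq$ of degree less than $D^J\le m$, so $\gamma$ is not one of its roots.
\end{IEEEproof}

\subsection{Encoding and decoding}

Let $h=\lceil\log_2D\rceil$. Let $\Sigma$ be the set of the $2^h$ subset sums of $1,\gamma,\dots,\gamma^{h-1}$, and let $\mathcal A$ be the $\Fq$-span of $\gamma^h,\dots,\gamma^{m-1}$. The ambient space is $\Fq^n\oplus\K^b$.

\medskip\noindent\textbf{Encoding Algorithm A:}\\
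The input is a message $v\in\mathcal A^k$. Find the first $\sigma\in\Sigma^k$, in a fixed order, such that $P^*(v+\sigma)\ne0$. Put $u(v)=v+\sigma$ and output $V_q(\Phi(u(v)))$.

\medskip
Such a $\sigma$ exists, because a nonzero polynomial with individual degrees less than $D$ cannot vanish on a grid of side $2^h\ge D$. The message is read off from $u(v)$ by deleting the coefficients of $1,\dots,\gamma^{h-1}$. The pair $(c^*,u(v))$ is not degenerate. Since $w_1\ge0$, distinct messages have distinct codewords.

\medskip\noindent\textbf{List-decoding Algorithm A:}\\
The input is a received space $U$ and a list size $\ell\le L$.
\begin{enumerate}
\item \textit{Extension:} Compute a matrix $[\,X\mid Y\,]$ whose rows are a basis of the $\K$-span of $U$ in $\K^{n+b}$. Let $d\le n+b$ be the number of its rows, and put
$$
r=\left\lfloor\frac{w_\ell-\ell(n-d)}{\ell+1}\right\rfloor .
$$
If $r<0$, output the empty list.
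\item \textit{Elimination:} Let $Z\subseteq\E^k$ be the set of common zeros of the minors of order $r+1$ of $X\Phi(u)-Y$. If $Z$ is infinite, output the empty list. Otherwise compute $Z\cap\K^k$.
\item \textit{Selection:} Output all messages $v$ with $u(v)\in Z$.
\end{enumerate}

\subsection{Correctness of the algorithm}

\begin{lemma}\label{lem:correctA}
List-decoding Algorithm A outputs at most $\ell$ messages. They include every message whose codeword $V$ satisfies $d_\ell(V,U)\le w_\ell$.
\end{lemma}
\begin{IEEEproof}
Let $u\in\E^k$. A combination of the rows of $[\,X\mid Y\,]$ lies in $V(\Phi(u))$ exactly when the same combination of the rows of $X\Phi(u)-Y$ vanishes. Hence
$$
d_\ell\bigl(V(\Phi(u)),\overline U\bigr)=(\ell+1)\rank\bigl(X\Phi(u)-Y\bigr)+\ell(n-d).
$$
If $r<0$, this always exceeds $w_\ell$. Otherwise it is at most $w_\ell$ exactly when $u\in Z$. By Lemma~\ref{lem:extend}, every message $v$ as in the statement has $u(v)\in Z$.

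Suppose that $Z$ contains a point $u_0=u(v)$ and $\ell$ further points $u_1,\dots,u_\ell$. Lemma~\ref{lem:span} and \eqref{eq:graph} then give $\rank\Delta\le w_\ell$. So $(c^*,u_0)$ is degenerate, contrary to $P^*(u_0)\ne0$. Thus $|Z|\le\ell$ as soon as $Z$ contains a point of the form $u(v)$. Both claims follow.
\end{IEEEproof}

\begin{lemma}\label{lem:timeA}
The code can be constructed, encoded and decoded deterministically in time $C(qm)^{O(1)}$, where $C$ is bounded and the exponent is an absolute constant.
\end{lemma}
\begin{IEEEproof}
An irreducible polynomial of degree $m$ over $\Fq$ can be found deterministically in time $(qm)^{O(1)}$ \cite{Shoup}. Computing $P^*$ and encoding then take a bounded number of operations in $\K$. Step 1 of the decoder is Gaussian elimination.

The system in Step 2 has a bounded number of variables and of equations, and bounded degree. By the degree bound for Gr\"obner bases \cite{Dube}, which holds over every field, a bounded number of operations in $\K$ yields a generator of each of its $k$ univariate elimination ideals. These generators have bounded degree, and $Z$ is finite if and only if none of them is zero. In that case their roots in $\K$ are found deterministically in time $C(qm)^{O(1)}$ \cite{Ber}. This leaves a bounded number of candidate points, which are tested by substitution and by re-encoding.
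\end{IEEEproof}

\subsection{Code parameters}

\begin{theorem}\label{thm:main}
For all positive integers $n,L$ and every $R\in(0,1)$, there are constants $N_0$ and $C$ with the following property. For every prime power $q$ and every $N\ge N_0$, there is a code of $n$-dimensional subspaces of $\Fq^N$, of rate at least $R$, such that for each $\ell\le L$ the decoder outputs at most $\ell$ messages, and these include the transmitted message whenever the numbers of errors and erasures satisfy
$$
t+\ell\rho<\ell n(1-R).
$$
Construction, encoding and decoding are deterministic and take time $C(qN)^{O(1)}$, with an absolute exponent.
\end{theorem}
\begin{IEEEproof}
There are finitely many pairs of integers $(\ell,w)$ with $1\le\ell\le L$ and $0\le w<\ell n(1-R)$. Each has $\ell n-w>\ell nR$. Hence we can fix $b\ge Ln$ so large that all of them satisfy \eqref{eq:w} with $k=\lfloor Rnb\rfloor+1$. The pair $(1,0)$ shows that $k<nb$.

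Let $m=\lfloor(N-n)/b\rfloor$. The encoder fills the unused coordinates with zeros and the decoder deletes them, which increases neither $t$ nor $\rho$. The rate is $k(m-h)/(nN)$. It does not depend on $q$, and it tends to $k/(nb)>R$ as $N\to\infty$. Choose $N_0$ so that $m\ge D^J$ and the rate is at least $R$ for all $N\ge N_0$, and apply Lemmas~\ref{lem:correctA} and~\ref{lem:timeA}.
\end{IEEEproof}

Suppose that $t+L\rho<Ln$. Theorem~\ref{thm:main} achieves every rate below $1-(\rho+t/L)/n$. By Theorem~\ref{thm:upper}, no rate above $1-(\rho+\lfloor t/L\rfloor)/n$ is possible as $N\to\infty$. The two values coincide when $L$ divides $t$, and they always differ by less than $1/n$.

The one-dimensional case is of independent interest, and we shall need it in Section~\ref{sec:short}.

\begin{corollary}\label{cor:evasive}
Fix integers $0\le r<L$ and a number $0<R<1-r/L$. For all sufficiently large $M$, uniformly in $q$, there is a set $S\subseteq\Fq^M$ with $|S|\ge q^{RM}$ that has at most $L$ points in every affine subspace of dimension $r$. It is the image of an injective encoder. The encoder, its inverse and membership in $S$ are computable deterministically in time $(qM)^{O(1)}$.
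\end{corollary}
\begin{IEEEproof}
Take $n=1$ and $N=M+1$ in Theorem~\ref{thm:main}. Each codeword is spanned by a vector $(1,y)$; let $S$ be the set of these $y$. For an $r$-dimensional affine subspace $A$, the span $U$ of $\{1\}\times A$ has dimension $r+1$. It is obtained from each codeword with $y\in A$ by $r<L(1-R)$ errors and no erasures. The decoder, followed by re-encoding, provides the inverse and the membership test.
\end{IEEEproof}

At rate $1-\eps$ the intersection size is thus at most $\lfloor r/\eps\rfloor+1$. This removes the logarithmic factor from the bound of \cite{BCC}, and it answers the question posed there for constant $r$ and $\eps$. The order $r/\eps$ is optimal when $\eps$ is small and $r$ is large compared with $\log(1/\eps)$ \cite{SuT}.

%=======================================================================
\section{Linear Codes with Short Packets}\label{sec:linear}

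We now let $n$ grow. Roth \cite{Roth} built rank-metric codes by writing a codeword of an MDS code on each diagonal of a matrix, so that the first nonzero diagonal bounds the rank from below. We need to bound the joint image of several matrices, and we make two changes for this purpose. The diagonals carry folded Reed-Solomon codewords \cite{GR}. In addition, the rows are shifted by irregular amounts, so that two different diagonals share only a few columns.

Fix an integer $s\ge1$ and a rational $\eta\in(0,1)$. Let $n\ge8s/\eta$, and let $\theta\in(\eta,1)$ be rational. Put
$$
g=\lceil4s/\eta\rceil,\qquad G=\lceil32s/\eta\rceil,\qquad T=\lceil4(2G+1)n/\eta\rceil,
$$
$$
K=\bigl\lfloor(\theta-\eta/4)\,n\,(g-s+1)\bigr\rfloor,\qquad \kappa=\frac{K}{g-s+1},\qquad \lambda=\frac{4n}{G}+1 .
$$
These choices ensure that
\begin{equation}\label{eq:kappa}
\kappa+\lambda s\le\theta n .
\end{equation}
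Let $Q=q^e$ be the least power of $q$ that exceeds $gn$, and let $\beta$ be a primitive element of $\F=\F_Q$. From now on $\K=\E=\F$, and dimensions are taken over $\F$. For a polynomial $p\in\F[X]$ of degree less than $K$ and for $0\le\nu<n$, write
$$
p[\nu]=\bigl(p(\beta^{g\nu}),p(\beta^{g\nu+1}),\dots,p(\beta^{g\nu+g-1})\bigr)\in\F^g .
$$
For a space $A$ of such polynomials, let $A[\nu]=\{p[\nu]:p\in A\}$. Part (a) of the next lemma is due to Guruswami and Kopparty \cite{GK}. Part (b) is the decoder of Guruswami and Wang \cite{GW}, applied to subspaces. Both are proved in the appendix for completeness.

\begin{lemma}\label{lem:frs}
(a) If $\dim A\le s$, then $\sum_\nu\dim A[\nu]\ge(n-\kappa)\dim A$.

(b) Let $U_0,\dots,U_{n-1}$ be subspaces of $\F\oplus\F^g$ with $\sum_\nu\dim U_\nu\le d$, and let $a$ be an integer with $0\le d-a<s(a-\kappa)$. In polynomial time one can find an affine space of dimension less than $s$ that contains every $p$ such that $(1,p[\nu])\in U_\nu$ for at least $a$ indices $\nu$.
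\end{lemma}

The row shifts are a compressed version of the Sidon sets of Erd\H{o}s and Tur\'an \cite{ET}. Choose an odd prime $n'$ with $n\le n'\le2n$, and let
$$
\omega_\nu=2G\nu+\bigl((\nu^2\bmod n')\bmod G\bigr),\qquad 0\le\nu<n .
$$
Then $0\le\omega_0<\omega_1<\dots<\omega_{n-1}<2Gn$.

\begin{lemma}\label{lem:sidon}
A nonzero integer has at most $\lambda$ representations of the form $\omega_\nu-\omega_\mu$.
\end{lemma}
\begin{IEEEproof}
The difference determines $j=\nu-\mu\ne0$, which is the integer nearest to $(\omega_\nu-\omega_\mu)/(2G)$. It also determines the residue modulo $G$ of $y=(\nu^2\bmod n')-(\mu^2\bmod n')$. Since $|y|<n'$, there are at most $2n'/G+1\le\lambda$ values of $y$. Each of them determines $\mu$, through $2j\mu+j^2\equiv y\pmod{n'}$.
\end{IEEEproof}

\subsection{Encoding and decoding}

Let $M=g(T+2Gn)$, and identify $\F^M$ with the polynomials in $Y$ of degree less than $T+2Gn$ with coefficients in $\F^g$. Let $\mathbf e_0,\dots,\mathbf e_{n-1}$ be the standard basis of $\F^n$. A \emph{prefix} of length $j\le T$ is a sequence $\pi=(p_0,\dots,p_{j-1})$ of polynomials of degree less than $K$. It defines a linear map $f_\pi:\F^n\to\F^M$ by
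$$
f_\pi(\mathbf e_\nu)=Y^{\omega_\nu}\sum_{i<j}p_i[\nu]\,Y^i .
$$

\noindent\textbf{Encoding Algorithm B:}\\
The input is a prefix $\pi$ of length $T$, that is, a vector in $\F^{KT}$. The output is $V_q(f_\pi)$.

\medskip
The decoder first replaces the received space by its $\F$-span, as Lemma~\ref{lem:extend} permits. So let $U\subseteq\F^n\oplus\F^M$ be an $\F$-subspace of dimension $d$. For a prefix $\pi$ of length $j$, define
$$
U^{(\nu)}=\bigl\{(x,y)\in U:\ x_0=\dots=x_{\nu-1}=0\ \text{ and }\ Y^{\omega_\nu+j}\text{ divides }y-f_\pi(x)\bigr\}.
$$
Send each $(x,y)\in U^{(\nu)}$ to the pair formed by $x_\nu$ and the coefficient of $Y^{\omega_\nu+j}$ in $y-f_\pi(x)$. Let $U_\nu(\pi)\subseteq\F\oplus\F^g$ be the image of this linear map. The spaces $U^{(\nu)}$ decrease with $\nu$, and the map on $U^{(\nu)}$ vanishes on $U^{(\nu+1)}$. Therefore
\begin{equation}\label{eq:local}
\sum_\nu\dim U_\nu(\pi)\le d .
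\end{equation}
Like the algorithm of Roth and Ruckenstein \cite{RR}, the decoder grows a tree of prefixes.

\medskip\noindent\textbf{List-decoding Algorithm B:}
\begin{enumerate}
\item \textit{Threshold:} Let $a$ be the least integer with $d-a<s(a-\theta n)$. If $a>d$, output the empty list. Otherwise, let $\mathcal L_0$ consist of the empty prefix.
\item \textit{Growth:} For $j=0,\dots,T-1$, let $\mathcal L_{j+1}$ consist of all $(\pi,p)$ such that $\pi\in\mathcal L_j$ and $(1,p[\nu])\in U_\nu(\pi)$ for at least $a$ indices $\nu$. For each $\pi$, these $p$ are found by searching the affine space of Lemma~\ref{lem:frs}(b).
\item \textit{Selection:} Output all $\pi\in\mathcal L_T$ with $\dim(V(f_\pi)\cap U)\ge a$.
\end{enumerate}
Lemma~\ref{lem:frs}(b) applies in Step 2 by \eqref{eq:kappa} and \eqref{eq:local}. The threshold is chosen so that, for every linear map $f$,
\begin{equation}\label{eq:threshold}
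\dim(V(f)\cap U)\ge a\quad\Longleftrightarrow\quad d_s(V(f),U)<sn(1-\theta).
\end{equation}

\subsection{Correctness of the algorithm}

A linear map $f:\F^n\to\F^M$ \emph{extends} a prefix $\pi$ of length $j$ if $Y^{\omega_\nu+j}$ divides $(f-f_\pi)(\mathbf e_\nu)$ for every $\nu$. The map $f$ need not come from a codeword. This freedom will let us bound the intermediate lists as well as the final one.

\begin{lemma}\label{lem:expand}
Let $r\le s$. If $f_0,\dots,f_r$ extend affinely independent prefixes $\pi_0,\dots,\pi_r$ of the same length, then
$$
\dim\bigl(V(f_0)+\dots+V(f_r)\bigr)\ge n+rn(1-\theta).
$$
\end{lemma}
\begin{IEEEproof}
Let $I=\sum_l\im(f_l-f_0)$. Let $I_z\subseteq\F^g$ be the space of coefficients of $Y^z$ in those elements of $I$ that are divisible by $Y^z$. Then $\dim I=\sum_z\dim I_z$.

Let $A$ be the span of the differences $\pi_l-\pi_0$. Let $A_i$ be the space of components $p_i$ of those elements of $A$ that have $p_0=\dots=p_{i-1}=0$. Then $\sum_i\dim A_i=r$. Every element of $A$ is extended by a linear combination of the maps $f_l-f_0$. Evaluating this combination at $\mathbf e_\nu$ shows that
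$$
A_i[\nu]\subseteq I_{\omega_\nu+i}.
$$
At most $r$ of the spaces $A_i$ are nonzero. Fix one of them. By Lemma~\ref{lem:sidon}, at most $\lambda s$ of the positions $\omega_\nu+i$ equal a position $\omega_\mu+i'$ with $i'\ne i$ and $A_{i'}\ne0$. Discarding these positions and applying Lemma~\ref{lem:frs}(a), we get
$$
\dim I\ge\sum_i(n-\kappa-\lambda s)\dim A_i\ge rn(1-\theta),
$$
where the last step is \eqref{eq:kappa}. Now apply \eqref{eq:graph}.
\end{IEEEproof}

Call a prefix \emph{viable} if it is extended by some $f$ with $\dim(V(f)\cap U)\ge a$. Every truncation of a viable prefix is viable.

\begin{lemma}\label{lem:viable}
A prefix $\pi'=(\pi,p)$ is viable if and only if $(1,p[\nu])\in U_\nu(\pi)$ for at least $a$ indices $\nu$.
\end{lemma}
\begin{IEEEproof}
Let $\pi$ have length $j$. Say that $x\in\F^n$ \emph{starts at} $\nu$ if $x_0=\dots=x_{\nu-1}=0$ and $x_\nu=1$. Since the shifts increase, such an $x$ satisfies
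$$
f_{\pi'}(x)-f_\pi(x)\equiv p[\nu]\,Y^{\omega_\nu+j}\pmod{Y^{\omega_\nu+j+1}} .
$$
Hence $(1,p[\nu])\in U_\nu(\pi)$ if and only if there is a vector $(x,y)\in U$ such that $x$ starts at $\nu$ and $Y^{\omega_\nu+j+1}$ divides $y-f_{\pi'}(x)$. Call such a vector a \emph{witness} for $\nu$.

Suppose that $f$ extends $\pi'$ and $\dim(V(f)\cap U)\ge a$. An echelon basis of $V(f)\cap U$ then consists of witnesses for at least $a$ different indices.

Conversely, suppose that we have witnesses $(x^\nu,y^\nu)$ for $a$ indices $\nu$. For the other indices put $x^\nu=\mathbf e_\nu$ and $y^\nu=f_{\pi'}(\mathbf e_\nu)$. The $x^\nu$ form a basis of $\F^n$, so $f(x^\nu)=y^\nu$ defines a linear map, and $\dim(V(f)\cap U)\ge a$. Each $\mathbf e_\nu$ is a combination of the $x^\mu$ with $\mu\ge\nu$, and $Y^{\omega_\mu+j+1}$ divides $(f-f_{\pi'})(x^\mu)$. Thus $f$ extends $\pi'$.
\end{IEEEproof}

\begin{theorem}\label{thm:linear}
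List-decoding Algorithm B outputs exactly the messages $\pi$ that satisfy
$$
d_s(V(f_\pi),U)<sn(1-\theta).
$$
They lie in an affine subspace of $\F^{KT}$ of dimension at most $s-1$. For fixed $s$ and $\eta$, the running time is $(qn)^{O(s)}$.
\end{theorem}
\begin{IEEEproof}
If $a>d$, there are no such messages, by \eqref{eq:threshold}. Otherwise, Lemma~\ref{lem:viable} and induction show that $\mathcal L_j$ is the set of viable prefixes of length $j$, for every $j\ge1$. With \eqref{eq:threshold}, this proves the first claim.

Suppose that some $\mathcal L_j$ contains $s+1$ affinely independent prefixes. Choose maps $f_0,\dots,f_s$ that show them to be viable. By \eqref{eq:threshold} and Lemma~\ref{lem:span}, their graphs span fewer than $n+sn(1-\theta)$ dimensions, which contradicts Lemma~\ref{lem:expand}. Hence each $\mathcal L_j$ has affine dimension at most $s-1$. Each of the $T$ rounds therefore tests at most $Q^{2s-2}$ candidates, and $Q\le qgn$.
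\end{IEEEproof}

\subsection{Code parameters}

The packet length is $N=n+eM$. For fixed $s$ and $\eta$,
\begin{equation}\label{eq:length}
N=O\bigl(n(1+\log_qn)\bigr).
\end{equation}
The rate $eKT/(nN)$ is at least
\begin{equation}\label{eq:rate}
\frac{KT}{n(n+M)}\ge\frac{K}{gn}\cdot\frac{T}{T+(2G+1)n}\ge\Bigl(\theta-\frac{3\eta}{4}\Bigr)\Bigl(1-\frac\eta4\Bigr)\ge\theta-\eta .
\end{equation}
Thus the radius of \cite{GWX} is reached with lists of dimension $s-1$ in place of $O(s^2/\eta^2)$.

If the received space is itself a graph, the list is short and not merely of low dimension. This is the setting of rank-metric codes, where the generalized Singleton bound on the relative radius is $\frac{\ell}{\ell+1}(1-R)$. Random Gabidulin codes are known to approach this bound combinatorially \cite{GXYZ,YZ}. The next theorem does so with explicit codes and an efficient decoder. Its proof adapts the partition argument that Chen and Zhang \cite{CZ} gave for the Hamming metric.

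\begin{theorem}\label{thm:rank}
Fix $L\ge1$ and positive rationals $R,\eps$ with $R+\eps<1$. For every $q$ and all large $n$, there is an explicit $\Fq$-linear code of $n\times O(n(1+\log_qn))$ matrices, of rate at least $R$, with the following property. For each $\ell\le L$, at most $\ell$ codewords are at rank distance less than $\frac{\ell}{\ell+1}(1-R-\eps)n$ from any given matrix. They can be found deterministically in time $(qn)^{O(L)}$.
\end{theorem}
\begin{IEEEproof}
Take $s=L$, $\eta=\eps$ and $\theta=R+\eps$, and expand each $f_\pi$ into an $n\times eM$ matrix over $\Fq$. Expansion cannot decrease the rank, so it suffices to work over $\F$.

Let $y$ be any matrix, let $f_0,\dots,f_\ell$ be distinct codewords with $\ell\le L$, and put $S_i=\ker(f_i-y)\subseteq\F^n$. We claim that
\begin{equation}\label{eq:claim}
\dim\sum_iS_i\ge\sum_i\dim S_i-\ell\theta n .
\end{equation}
We use induction on $\ell$, the case $\ell=0$ being trivial. Reorder the codewords so that $f_0,\dots,f_r$ is an affine basis of their affine span, where $r\ge1$. Write $f_i=\sum_{j\le r}c_{ij}f_j$ with $\sum_jc_{ij}=1$. Let $P_j$ be the set of indices $i$ whose last nonzero coefficient is $c_{ij}$. The sets $P_0,\dots,P_r$ are nonempty and partition $\{0,\dots,\ell\}$.

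Let $W\subseteq(\F^n)^{r+1}$ be spanned by the vectors $(c_{i0}x,\dots,c_{ir}x)$ with $x\in S_i$ and $0\le i\le\ell$. The generators with $i\in P_j$ vanish after block $j$, and their components in block $j$ span $\sum_{i\in P_j}S_i$. By the induction hypothesis,
$$
\dim W\ge\sum_j\dim\sum_{i\in P_j}S_i\ge\sum_i\dim S_i-(\ell-r)\theta n .
$$
The map $(x_0,\dots,x_r)\mapsto\sum_j(x_j,f_j(x_j))$ has a kernel of dimension at most $r\theta n$, by Lemma~\ref{lem:expand}. It sends the above generator to $(x,f_i(x))=(x,y(x))$. So it sends $W$ onto the graph of $y$ over $\sum_iS_i$, and \eqref{eq:claim} follows.

The left side of \eqref{eq:claim} is at most $n$. Hence $\sum_i\rank(f_i-y)\ge\ell n(1-\theta)$, which is the bound on the list size. Finally, $d_s(V(f),V(y))=(s+1)\rank(f-y)$, so Theorem~\ref{thm:linear} finds all the codewords in question.
\end{IEEEproof}

%=======================================================================
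\section{Short Packets with General List Size}\label{sec:short}

On the operator channel, the list of Theorem~\ref{thm:linear} may fill an entire affine space. Following \cite{GW,GX}, we shorten it by restricting the messages. The decoder runs List-decoding Algorithm B and keeps the messages that belong to the subcode.

\subsection{An explicit subcode}

\begin{theorem}\label{thm:explicit}
Fix integers $1\le s\le L$ and positive rationals $R,\eps$ such that $\theta=\frac{L}{L+1-s}R+\eps<1$. For every $q$ and all large $n$, there is an explicit code of dimension $n$, rate at least $R$ and packet length \eqref{eq:length}, with a list-$L$ decoder that succeeds whenever
$$
t+s\rho<sn\Bigl(1-\frac{L}{L+1-s}\,R-\eps\Bigr).
$$
Construction, encoding and decoding are deterministic and take time $(qn)^{O(s)}$.
\end{theorem}
\begin{IEEEproof}
Use the code of Section~\ref{sec:linear} with $\eta=\eps/2$. The number $R_1=R/(\theta-\eta)$ is less than $1-(s-1)/L$. For large $n$, Corollary~\ref{cor:evasive} over $\F$ gives a set of at least $Q^{R_1KT}$ messages with at most $L$ points in every affine subspace of dimension $s-1$. Restrict the encoder to this set. The rate is at least $R$ by \eqref{eq:rate}, and the other claims follow from Lemma~\ref{lem:extend} and Theorem~\ref{thm:linear}.
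\end{IEEEproof}

For $s=L$, the normalized radius approaches $L-L^2R$, which already exceeds \eqref{eq:MV} for every $L\ge2$. Smaller values of $s$ reach all rates.

\begin{corollary}\label{cor:sqrt}
Let $0<R<1-\delta\le1$ and $\tau<L\bigl(\sqrt{1-\delta}-\sqrt R\bigr)^2$. Then the codes of Theorem~\ref{thm:explicit}, for suitable $s$ and $\eps$, correct $\tau n$ errors and $\delta n$ erasures with list size $L$. In particular, list size $\lfloor4\tau/(1-\delta-R)^2\rfloor+1$ is enough.
\end{corollary}
\begin{IEEEproof}
Let $y=\sqrt{R/(1-\delta)}$ and $s=\lceil L(1-y)\rceil$. Then $(L+1-s)/L\ge y$, and so
$$
s\Bigl(1-\delta-\frac{L}{L+1-s}\,R\Bigr)\ge L(1-y)^2(1-\delta)>\tau .
$$
Now take $\eps$ small. The last claim follows from $\sqrt{1-\delta}-\sqrt R\ge(1-\delta-R)/2$.
\end{IEEEproof}

\subsection{A random subcode}

The explicit subcode evades all affine spaces of dimension $s-1$. A random subcode only has to evade the far fewer lists that can actually occur. Given $t$, $\rho$ and $L$, call a message \emph{protected} if, for every received space obtained from its codeword by at most $t$ errors and $\rho$ erasures, the decoder outputs at most $L$ messages and this one is among them.

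\begin{theorem}\label{thm:random}
Fix $L\ge1$ and a rational $\eps\in(0,1)$. Let $n$ be large, and suppose that $R_0=1-(\rho+t/L)/n\ge\eps$. For every $q$, there is a randomized construction of a code of dimension $n$, rate at least $R_0-\eps$ and packet length \eqref{eq:length} such that, with probability at least $1-q^{-n}$, all but a fraction $q^{-n}$ of the messages are protected. The encoder and decoder are deterministic, and all three algorithms take time $(qn)^{O(L/\eps)}$.
\end{theorem}
\begin{IEEEproof}
Use the code of Section~\ref{sec:linear} with $\eta=\eps/4$, $s=\lfloor L/\eta\rfloor+1$ and $\theta=1-\rho/n-\eta$. Since $t\le Ln<s\eta n$, we have $t+s\rho<sn(1-\theta)$. By Theorem~\ref{thm:linear}, at most $Q^s$ codewords are within $t$ errors and $\rho$ erasures of any $\F$-subspace $U$, and we can list them. Let
$$
N'=n+M,\qquad h=\left\lceil\frac{tN'+n^2+2n}{L}\right\rceil+s .
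$$
Since $N'\ge4n/\eta$, inequality \eqref{eq:rate} gives $(KT-h)/(nN')\ge R_0-3\eta>0$ for large $n$.

Choose a random function $\phi:\F^{KT-h}\to\F^h$ whose values at any $L+1$ points are independent and uniform. A random polynomial of degree at most $L$ over $\F_{Q^{KT}}$, restricted to a subspace and truncated to $h$ coordinates, will do. Encode $v$ by applying Encoding Algorithm B to $(v,\phi(v))$. The rate is at least $R_0-3\eta$. The decoder outputs all $v$ whose codeword, taken over $\F$, is within $t$ errors and $\rho$ erasures of the $\F$-span of the received space. By Lemma~\ref{lem:extend}, the transmitted message is among them.

Fix a message $v_0$ and condition on $\phi(v_0)$. This fixes its codeword $V_0\subseteq\F^{N'}$. A space $U$ with $t(V_0,U)\le t$ is spanned by a subspace of $V_0$ and $t$ more vectors, so there are at most $Q^{n^2+tN'}$ such spaces. For each of them there are at most $Q^{sL}$ ways to choose $L$ nearby codewords $(v_1,z_1),\dots,(v_L,z_L)$ of the linear code with $v_0,\dots,v_L$ distinct. If $v_0$ is not protected, one of these choices has $z_i=\phi(v_i)$ for all $i$. The probability of this is at most
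$$
Q^{\,n^2+tN'+sL-hL}\le Q^{-2n}.
$$
Markov's inequality, applied to the fraction of unprotected messages, completes the proof.
\end{IEEEproof}

The protected messages form a code that corrects $t$ errors and $\rho$ erasures with list size $L$ in the worst case. By Theorem~\ref{thm:upper}, its rate is within $\eps+O(1/n)$ of the best possible.

%=======================================================================
\section{Discussion and Conclusions}

For every fixed dimension and list size, explicit subspace codes with polynomial-time decoding attain the normalized radius $L(1-R)$, and this cannot be improved when $L$ divides the number of errors. The rounding in Theorem~\ref{thm:upper} hides a problem of a different kind. Already for $n=t=1$, $\rho=0$ and $L=2$, finding the best rate amounts to finding the growth rate of caps in projective space.

For packets of length polynomial in $n$, our results fall short of Theorem~\ref{thm:main} in the following ways. At gap $\eps$ from the capacity $1-\delta$, the explicit list size of Corollary~\ref{cor:sqrt} is about $4\tau/\eps^2$, whereas the optimum is about $\tau/\eps$. Theorem~\ref{thm:random} has the optimal list size, but its code is random and depends on $t$ and $\rho$, and we have no efficient test for the unprotected messages. Both decoders take time exponential in $L$.

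The main open problem is to prove Theorem~\ref{thm:main} with packet length and running time polynomial in $n$. For codes made of graphs, this would have a consequence in the Hamming metric. If every row of $f$ is known to lie in a set of $\ell$ vectors, then $V_q(f)$ lies in a known space of dimension at most $\ell n$. One would therefore obtain explicit list-recoverable codes of rate $1-\eps$ with list size $O(\ell/\eps)$. The best explicit bound that we know of is larger by a factor of $\log(1/\eps)$ \cite{LR}.

%=======================================================================
\appendix[Proof of Lemma~\ref{lem:frs}]

Let $p_1,\dots,p_r$ be linearly independent polynomials of degree less than $K$, and consider the matrix
$$
\mathcal W(X)=\bigl(p_i(\beta^{j-1}X)\bigr)_{1\le i,j\le r}.
$$
Its determinant is nonzero. Indeed, after a change of basis the $p_i$ are monic with distinct degrees $k_i<K\le Q-1$. The leading coefficient of $\det\mathcal W$ is then the Vandermonde determinant of the distinct elements $\beta^{k_i}$. Put $g'=g-s+1$. The points $\zeta_{\nu,i}=\beta^{g\nu+i}$, for $0\le\nu<n$ and $0\le i<g'$, are distinct.

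(a) Let $p_1,\dots,p_r$ be a basis of $A$, where $r\le s$. The rows of $\mathcal W(\zeta_{\nu,i})$ are obtained from $p_1[\nu],\dots,p_r[\nu]$ by keeping $r$ consecutive coordinates. So this matrix has rank at most $\dim A[\nu]$, and $\det\mathcal W$ vanishes at $\zeta_{\nu,i}$ to order at least $r-\dim A[\nu]$. Comparing with the degree of $\det\mathcal W$ gives
$$
g'\sum_\nu\bigl(r-\dim A[\nu]\bigr)\le rK,
$$
which is the claim.

(b) We look for polynomials $B_0,\dots,B_s$, not all zero, with $\deg B_0<ag'$ and $\deg B_j\le ag'-K$ for $j\ge1$. We require that
$$
B_0(\zeta_{\nu,i})\,x+\sum_{j=1}^sB_j(\zeta_{\nu,i})\,y_{i+j-1}=0
$$
for all $\nu$, all $i$ and all $(x,y_0,\dots,y_{g-1})\in U_\nu$. These are at most $dg'$ independent linear conditions. The number of unknowns exceeds $ag'+sg'(a-\kappa)>dg'$, so a nonzero solution exists and can be computed.

Suppose that $(1,p[\nu])\in U_\nu$ for $a$ indices $\nu$. Then the polynomial
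$$
B_0(X)+\sum_{j=1}^sB_j(X)\,p(\beta^{j-1}X)
$$
has degree less than $ag'$ and at least $ag'$ roots, so it is zero. This is a linear system in the coefficients of $p$. If $B_1=\dots=B_s=0$, it has no solution. Otherwise, $s$ independent solutions of the homogeneous system would give a nonsingular matrix $\mathcal W$ with the nonzero vector $(B_1,\dots,B_s)$ in its kernel. Hence the solutions lie in an affine space of dimension less than $s$. \hfill\IEEEQED

%=======================================================================
\end{document}
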